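\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\e}{\mathrm e}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\weakto}{\rightharpoonup}

\title{A direct proof of existence and multiplicity for higher order
logarithmic and infinite mass Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li, Luo and Zhang recently found infinitely many radial solutions
of $-\Delta u+V(x)u=g(u)$ in $\R^N$, $N\ge3$, both for higher order
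logarithmic nonlinearities and for general nonlinearities with infinite
mass. They solve a perturbed equation and then remove the perturbation.
We give a short proof of all four of their theorems, in which the minimax
method is applied to the original energy. The minimax sequence is built
in a small space where the energy is smooth. It need not be bounded
there. One application of Fatou's lemma, combined with the Nehari or
Pohozaev identity, shows that a subsequence converges in the energy
space. No tail estimate, Orlicz space or nonsmooth critical point theory
is used. The proof also removes the assumption of a power bound on $g$
near zero.
\end{abstract}

\section{Introduction}

The logarithmic Schr\"odinger equation goes back to the nonlinear wave
mechanics of Bia\l ynicki-Birula and Mycielski \cite{BBM}. Models of
correlated systems lead to higher powers of the logarithm; see
\cite{HLLZ,OZL} for this background. We are concerned with the stationary
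equation
\begin{equation}\label{eq:original}
 -\Delta u+V(x)u=f(u)\quad\text{in }\R^N,\qquad
 f(t)=t|\log|t||^{\alpha-1}\log|t|,
\end{equation}
where $N\ge3$, $\alpha>1$ and $f(0)=0$. Here $f(t)/t\to-\infty$ at zero,
and so the energy takes the value $+\infty$ on $H^1(\R^N)$.

Several remedies are known when $\alpha=1$. Cazenave \cite{Cazenave}
introduced an Orlicz space adapted to the logarithm. Nonsmooth critical
point theories were applied by d'Avenia, Montefusco and Squassina
\cite{DMS}, by Squassina and Szulkin \cite{SS} and by Ji and Szulkin
\cite{JS}. Huang and Yang \cite{HY} noted that the energy is smooth on
$H^1\cap L^p$ with $p<2$, but that Palais--Smale sequences seem hard to
bound in this space. For that reason they added the term
$\lambda|u|^{p-2}u$ to the equation and let $\lambda\to0$. Huang, Li, Luo
and Zhang \cite{HLLZ} extended this method to $\alpha>1$ and to general
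nonlinearities. Our purpose is to prove their results more simply. The
main point is that no bound in the smaller space is needed.

\medskip
\noindent\textbf{Notation.} Integrals without limits, and function
spaces, are taken over $\R^N$. The $L^s$ norm is $|\cdot|_s$. We put
$2^*=2N/(N-2)$ and $a_\pm=\max\{\pm a,0\}$. The unit ball of $\R^N$ is
$B_1$, and $\overline B^k$ is the closed unit ball of $\R^k$, with boundary
$S^{k-1}$. The subscript ``rad'' indicates radial functions, and $C$
stands for various positive constants.
\medskip

For \eqref{eq:original} the only condition on $V$ is
\begin{equation}\tag{V1}\label{V1}
 V\text{ is continuous, radial and bounded from below.}
\end{equation}
The energy space is the Hilbert space
\[
 E_V=\{u\in H^1_{\rad}:\norm u_V<\infty\},\qquad
 \norm u_V^2=\int\bigl(|\nabla u|^2+(1+V_+)u^2\bigr).
\]
A \emph{radial finite-energy weak solution} of \eqref{eq:original} is a
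distributional solution $u\in E_V$ with $\int u^2|\log|u||^\alpha<\infty$.
Fix $p\in(1,2)$, and let $F(t)=\int_0^tf(s)\ds$. For $0\le\lambda\le1$ put
\[
 J_\lambda(u)=\frac12\int\bigl(|\nabla u|^2+Vu^2\bigr)-\int F(u)
 +\frac\lambda p|u|_p^p .
\]
Take any $e_0\in E_V\cap L^p$ with $J_1(e_0)<0$; such functions exist by
\eqref{eq:ray} below. The mountain pass level is
\[
 c_\lambda=\inf\Bigl\{\max_{[0,1]}J_\lambda\circ h:\
 h\in C([0,1],E_V\cap L^p),\ h(0)=0,\ h(1)=e_0\Bigr\}.
\]
The first two results are Theorems~1.1 and~1.2 of \cite{HLLZ}.

\begin{theorem}\label{thm:existence}
Let $N\ge3$ and $\alpha>1$, and let \eqref{V1} hold. There is a radial
finite-energy weak solution $u_0\ne0$ of \eqref{eq:original} with
$J_0(u_0)=\lim_{\lambda\to0^+}c_\lambda>0$. It is the limit in $E_V$ of
critical points $u_n\in E_V\cap L^p$ of $J_{\lambda_n}$ at the levels
$c_{\lambda_n}$, for some $\lambda_n\to0^+$.
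\end{theorem}

\begin{theorem}\label{thm:multiplicity}
Under the same assumptions, there are radial finite-energy weak solutions
$u_j$ of \eqref{eq:original} with $0<J_0(u_1)<J_0(u_2)<\cdots$ and
$J_0(u_j)\to\infty$.
\end{theorem}

We also treat the equation
\begin{equation}\label{eq:general}
 -\Delta u+V(x)u=g(u)\quad\text{in }\R^N .
\end{equation}
Let $S$ be the best constant in $S|u|_{2^*}^2\le|\nabla u|_2^2$. Put
$W=x\cdot\nabla V$, $G(t)=\int_0^tg(s)\ds$ and
$G_+(t)=\int_0^{|t|}(g(s))_+\ds$. With the labels of \cite{HLLZ}, the
assumptions are
\begin{gather}
 V\in C^1\text{ is radial},\qquad V,W\in L^\infty,\qquad
 |W_+|_{N/2}<2S;\tag{V2}\label{V2}\\
 g\text{ is continuous and odd},\qquad
 \lim_{t\to0}g(t)/t=-\infty;\tag{g1}\label{g1}\\
 g(t)=O(|t|^{2^*-1})\quad\text{and}\quad G_+(t)=o(|t|^{2^*})
 \quad\text{as }|t|\to\infty;\tag{g3}\label{g3}\\
 G(\xi)>\tfrac12(\sup V)\xi^2\quad\text{for some }\xi>0.
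 \tag{g4}\label{g4}
\end{gather}
Let $g_\lambda(t)=g(t)-\lambda|t|^{p-2}t$ and
$G_\lambda(t)=G(t)-\frac\lambda p|t|^p$, and define
\[
 I_\lambda(u)=\frac12\int\bigl(|\nabla u|^2+Vu^2\bigr)-\int G_\lambda(u).
\]
We call $u\in E_V$ a \emph{$\lambda$-solution} if $I_\lambda(u)$ is finite
and $-\Delta u+Vu=g_\lambda(u)$ in $\mathcal D'(\R^N)$. The $0$-solutions
are the radial finite-energy weak solutions of \eqref{eq:general}.

\begin{theorem}\label{thm:general}
Let $N\ge3$, and let \eqref{V2}, \eqref{g1}, \eqref{g3} and \eqref{g4}
hold. There are radial finite-energy weak solutions $u_j$ of
\eqref{eq:general} with $g(u_j)u_j\in L^1$,
$0<I_0(u_1)<I_0(u_2)<\cdots$ and $I_0(u_j)\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $N\ge3$, and let \eqref{V2}, \eqref{g1} and \eqref{g3} hold. Let
$\lambda_n\to0^+$, and let $u_n$ be $\lambda_n$-solutions with
$\sup_nI_{\lambda_n}(u_n)<\infty$. Then a subsequence converges in $H^1$
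to a radial finite-energy weak solution $u$ of \eqref{eq:general}, and
along it
\[
 \lambda_n|u_n|_p^p\to0,\qquad G(u_n)\to G(u)\text{ in }L^1,\qquad
 I_{\lambda_n}(u_n)\to I_0(u).
\]
In particular, $u\ne0$ if $\liminf_nI_{\lambda_n}(u_n)>0$.
\end{theorem}

\begin{remark}
Theorems~1.3 and~1.4 of \cite{HLLZ} require one more condition, called
(g2) there: $|g(t)|\le C|t|^{r-1}$ for $|t|\le1$, with $r\in(1,2)$. Under
(g2), and for $p<r$, critical points of $I_\lambda$ on $H^1_{\rad}\cap L^p$
are $\lambda$-solutions. So the statements above contain those theorems.
They also cover, for example,
\[
 g(t)=|t|^{2/N}t-\frac{\operatorname{sgn}t}{\log(\e+1/|t|)},
\]
for which (g2) fails.
\end{remark}

The proof uses a group of scalings $T_\theta$ and the derivative $P$ of
the energy $I$ along it. For \eqref{eq:original}, $T_\theta u=\e^\theta u$
and $P$ is the Nehari functional. For \eqref{eq:general}, $T_\theta$ is a
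dilation and $P$ is the Pohozaev functional. In a space where $I$ is
smooth, a minimax level $c$ gives a sequence with
\[
 I(u_n)\to c,\qquad P(u_n)\to0,\qquad I'(u_n)\to0\text{ in }\mathcal D'.
\]
These three properties do not refer to that space, and we then discard it.
The first two bound $u_n$ in $E_V$. By the third, a weak limit $u$ is a
solution, and so $P(u)=0$. Now $I$ and $2P-I$ are both weakly lower
semicontinuous, and their sum $2P$ converges. Hence $I(u)=c$.

This one argument replaces the two $L^2$ tail estimates of \cite{HLLZ}
(Lemmas~2.2 and~4.2), its two Palais--Smale lemmas (Lemmas~2.3 and~4.5)
and its two limit procedures (Lemma~2.6 and Theorem~1.4).
Theorems~\ref{thm:multiplicity} and~\ref{thm:general} are proved with
$\lambda=0$ throughout. We carry $\lambda$ along only because it occurs in
the statements of Theorems~\ref{thm:existence} and~\ref{thm:limit}.

\begin{remark}
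Most of the tools are borrowed. Arcoya and Boccardo \cite{AB} used two
norms in a mountain pass argument for quasilinear functionals. The extra
scaling variable is due to Jeanjean \cite{Jeanjean} and, in the symmetric
setting, to Hirata, Ikoma and Tanaka \cite{HIT}. Strong convergence is
deduced from an identity for the weak limit in \cite{DMS}, in Mederski's
work on the autonomous infinite-mass problem \cite{Mederski}, and in
\cite{HLLZ}. The condition on $W_+$ comes from Azzollini and Pomponio
\cite{AP}. From \cite{HLLZ} we keep the relations \eqref{eq:excess} and
\eqref{eq:cancel}, the radial derivation of the Pohozaev identity, and
the use of $\tanh$ to build odd maps of Berestycki--Lions type \cite{BL}.
No result of \cite{HLLZ} is assumed.
\end{remark}

Section~\ref{sec:existence} contains the compactness and minimax lemmas
and the proof of Theorem~\ref{thm:existence}.
Section~\ref{sec:multiplicity} shows that the minimax levels diverge,
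which gives Theorem~\ref{thm:multiplicity}. Section~\ref{sec:general}
applies the same lemmas with dilations to obtain
Theorems~\ref{thm:general} and~\ref{thm:limit}.

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}

From now on $0\le\lambda\le1$, and \eqref{V1}, \eqref{g1} and \eqref{g3}
are in force. This includes the case $g=f$, where $I_\lambda=J_\lambda$.
The assumptions give
\begin{equation}\label{eq:growth}
 |g_\lambda(t)|\le C(1+|t|^{2^*-1}),\qquad
 g_\lambda(t)t\le C|t|^{2^*},\qquad G_\lambda(t)\le C|t|^{2^*}.
\end{equation}
Thus $I_\lambda$ maps $E_V$ into $(-\infty,+\infty]$, and $I_\lambda(u)$
is finite exactly when $G(u)$ and $\lambda|u|^p$ are integrable. We use
the convention $0\cdot\infty=0$. For $u\in E_V$ and
$\varphi\in C_c^\infty$ we write
\[
 \pair{I_\lambda'(u)}\varphi
 =\int\bigl(\nabla u\cdot\nabla\varphi+Vu\varphi-g_\lambda(u)\varphi\bigr).
\]
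This number is unchanged when $\varphi$ is averaged over $O(N)$. So it is
enough to test the equation with radial $\varphi$.

Let $q=2+2/N$. The embedding $H^1_{\rad}\hookrightarrow L^s$ is compact for
$2<s<2^*$ \cite{Strauss}. In particular, $E_V\hookrightarrow L^q$ is
compact.

We say that a functional $\Phi$ on $E_V$ has \emph{infinite mass} if
\[
 \Phi(u)=a\norm u_V^2+\int\bigl(b(x)u^2+Q(u)\bigr),
\]
where $a>0$, $b\in L^\infty$, $Q\in C(\R)$, $Q(0)=0$ and
\[
 \lim_{t\to0}\frac{Q(t)}{t^2}=+\infty,\qquad
 \liminf_{|t|\to\infty}\frac{Q(t)}{|t|^{2^*}}\ge0 .
\]
The energy $I_0$ has infinite mass, with $a=\frac12$,
$b=-\frac12(1+V_-)$ and $Q=-G$.

\begin{lemma}\label{lem:fatou}
Let $\Phi$ have infinite mass.
\begin{enumerate}
\item[(i)] $\Phi(u)\ge a\norm u_V^2-C|u|_{2^*}^{2^*}$ for all $u\in E_V$.
\item[(ii)] If $u_n\weakto u$ in $E_V$ and $0\le\mu_n\to\mu<\infty$, then
\[
 \liminf_{n\to\infty}
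 \bigl(\Phi(u_n)+\mu_n|u_n|_p^p-a\norm{u_n-u}_V^2\bigr)
 \ge\Phi(u)+\mu|u|_p^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. The function
$Q(t)-|b|_\infty t^2+\varepsilon|t|^{2^*}$ is nonnegative when $|t|$ is
small and when $|t|$ is large. Hence there is $C_\varepsilon$ such that
\begin{equation}\label{eq:pointwise}
 b(x)t^2+Q(t)+\varepsilon|t|^{2^*}+C_\varepsilon|t|^s\ge0
 \qquad\text{for }t\in\R\text{ and }s\in\{q,2^*\}.
\end{equation}
The choice $s=2^*$ gives (i). For (ii), pass to a subsequence which
realizes the lower limit and converges to $u$ in $L^q$ and almost
everywhere. Fatou's lemma and \eqref{eq:pointwise} with $s=q$ give
\[
 \liminf_{n\to\infty}\int\bigl(bu_n^2+Q(u_n)+\mu_n|u_n|^p\bigr)
 \ge\int\bigl(bu^2+Q(u)+\mu|u|^p\bigr)
 -\varepsilon\sup_n|u_n|_{2^*}^{2^*}.
\]
Now let $\varepsilon\to0$, and note that
$\norm{u_n}_V^2-\norm{u_n-u}_V^2\to\norm u_V^2$.
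\end{proof}

By (i) and the Sobolev inequality, there is $\rho>0$ such that
\begin{equation}\label{eq:ball}
 I_\lambda(u)\ge I_0(u)\ge\tfrac14\norm u_V^2
 \qquad\text{if }\norm u_V\le\rho.
\end{equation}

The Nehari and Pohozaev identities both follow from one fact about
$H\in C^1(0,\infty)$:
\begin{equation}\label{eq:calculus}
 (H')_-,\ H(s)/s\in L^1(0,\infty)\quad\Longrightarrow\quad
 H'\in L^1(0,\infty)\ \text{ and }\int_0^\infty H'\ds=0 .
\end{equation}
Indeed, by the first condition $H$ has limits in $[-\infty,\infty]$ at
$0$ and at $\infty$. By the second, both limits are zero.

\begin{lemma}\label{lem:nehari}
If $u$ is a $\lambda$-solution, then $g_\lambda(u)u\in L^1$ and
$\int(|\nabla u|^2+Vu^2)=\int g_\lambda(u)u$.
\end{lemma}

\begin{proof}
Let $u(x)=U(|x|)$. Then $U\in H^1_{\mathrm{loc}}(0,\infty)$ is a weak
solution of
\begin{equation}\label{eq:ode}
 (s^{N-1}U')'=s^{N-1}\bigl(VU-g_\lambda(U)\bigr),\qquad s>0 .
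\end{equation}
As $U$, $V$ and $g_\lambda$ are continuous, $U\in C^2(0,\infty)$. For
$H=s^{N-1}UU'$ we obtain
\[
 H'=s^{N-1}\bigl(|U'|^2+VU^2-g_\lambda(U)U\bigr).
\]
The negative part of $H'$ is integrable by \eqref{eq:growth}. So is $H/s$,
because $u/|x|\in L^2$ by Hardy's inequality. Apply \eqref{eq:calculus}.
\end{proof}

We need real-valued functionals $P_\lambda$ on
$\{u\in E_V:I_\lambda(u)<\infty\}$ with three properties.
\begin{enumerate}
\item[(P1)] $2P_\lambda(u)-I_\lambda(u)=\Phi(u)+\beta\lambda|u|_p^p$, for a
fixed $\Phi$ with infinite mass and a fixed $\beta\ge0$.
\item[(P2)] If $I_\lambda(u)\le M$ and $|P_\lambda(u)|\le M$, then
$\norm u_V\le C_M$, with $C_M$ independent of $\lambda$.
\item[(P3)] $P_\lambda(u)=0$ for every $\lambda$-solution $u$.
\end{enumerate}

\begin{lemma}\label{lem:log}
Let $g=f$. Then the $0$-solutions are the radial finite-energy weak
solutions of \eqref{eq:original}, and \textup{(P1)--(P3)} hold for
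\[
 P_\lambda(u)=\int\bigl(|\nabla u|^2+Vu^2-f(u)u+\lambda|u|^p\bigr).
\]
\end{lemma}

\begin{proof}
Differentiation shows that
\begin{equation}\label{eq:excess}
 f(t)t-2F(t)=\alpha\int_0^{|t|}s|\log s|^{\alpha-1}\ds .
\end{equation}
The right-hand side is positive for $t\ne0$. By l'H\^opital's rule it is
asymptotic to $\frac\alpha2t^2|\log|t||^{\alpha-1}$, both at $0$ and at
infinity. So it is at least $dt^2$ for some $d>0$, and $f(t)t\sim2F(t)$ at
$0$ and at infinity. In particular, for $u\in L^2$, $F(u)$ is integrable
if and only if $|f(u)u|=u^2|\log|u||^\alpha$ is. This proves the first
assertion and shows that $P_\lambda$ is well defined.

Property (P1) holds with $a=\frac32$, $b=-\frac32(1+V_-)$,
$\beta=2-\frac1p$ and $Q(t)=F(t)-2f(t)t$, since $Q\sim-3F$ at $0$ and at
infinity. Property (P3) is Lemma~\ref{lem:nehari}. In (P2) we have
$d|u|_2^2\le2J_\lambda(u)-P_\lambda(u)\le3M$. Since $F(t)\le C|t|^q$,
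H\"older's inequality gives
\[
 \tfrac12\norm u_V^2\le M+C|u|_2^2+C|u|_2^{1+2/N}|u|_{2^*}
 \le C_M(1+\norm u_V).\qedhere
\]
\end{proof}

The following lemma supplies all the compactness in the paper.

\begin{lemma}\label{lem:compact}
Assume \textup{(P1)--(P3)}. Let $\lambda_n\to\lambda$ in $[0,1]$, and let
$u_n\in E_V$ satisfy
\[
 \sup_nI_{\lambda_n}(u_n)<\infty,\qquad P_{\lambda_n}(u_n)\to0,\qquad
 \pair{I_{\lambda_n}'(u_n)}\varphi\to0\quad
 \text{for all }\varphi\in C_{c,\rad}^\infty .
\]
Then a subsequence converges in $E_V$ to a $\lambda$-solution $u$, and
along it $I_{\lambda_n}(u_n)\to I_\lambda(u)$.
\end{lemma}

\begin{proof}
By (P2), we may assume that $u_n\to u$ weakly in $E_V$ and almost
everywhere. Lemma~\ref{lem:fatou}(ii) gives
\begin{equation}\label{eq:lower}
 I_\lambda(u)\le\liminf_{n\to\infty}
 \bigl(I_{\lambda_n}(u_n)-\tfrac12\norm{u_n-u}_V^2\bigr)<\infty .
\end{equation}
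By \eqref{eq:growth}, $g_{\lambda_n}(u_n)$ is bounded in
$L^{2^*/(2^*-1)}_{\mathrm{loc}}$. By Vitali's theorem it tends to
$g_\lambda(u)$ in $L^1_{\mathrm{loc}}$. Hence $u$ is a $\lambda$-solution,
and $P_\lambda(u)=0$ by (P3). Now (P1) and Lemma~\ref{lem:fatou}(ii) give
\[
 -\limsup_{n\to\infty}I_{\lambda_n}(u_n)
 =\liminf_{n\to\infty}(2P_{\lambda_n}-I_{\lambda_n})(u_n)
 \ge(2P_\lambda-I_\lambda)(u)=-I_\lambda(u).
\]
Comparing this with \eqref{eq:lower}, we get $\norm{u_n-u}_V\to0$ and
$I_{\lambda_n}(u_n)\to I_\lambda(u)$.
\end{proof}

To produce such sequences we use the quantitative deformation lemma
\cite[Lemmas~2.3 and~3.1]{Willem}. It has no compactness hypothesis.

\begin{lemma}\label{lem:deformation}
Let $\sigma$ be a linear isometric involution of a Banach space
$\mathcal E$. Let $K\in C^1(\mathcal E,\R)$ and $A\subset\mathcal E$ be
$\sigma$-invariant, and let $c\in\R$ and $\varepsilon,\delta>0$. Suppose
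that $\norm{K'(z)}\ge8\varepsilon/\delta$ whenever
$|K(z)-c|\le2\varepsilon$ and $\operatorname{dist}(z,A)\le2\delta$. Then
there is a continuous $\eta:\mathcal E\to\mathcal E$ which commutes with
$\sigma$, fixes each $z$ with $|K(z)-c|>2\varepsilon$, and maps
$A\cap\{K\le c+\varepsilon\}$ into $\{K\le c-\varepsilon\}$.
\end{lemma}

For a given $\lambda$, the working space only has to satisfy the following
condition.
\begin{enumerate}
\item[(T)] $X$ is a Banach space with
$C_{c,\rad}^\infty\subset X\hookrightarrow E_V$, and
$(T_\theta)_{\theta\in\R}$ is a group of linear operators on $X$ such that
$(\theta,v)\mapsto T_\theta v$ is continuous. The function
$K(\theta,v)=I_\lambda(T_\theta v)$ is $C^1$ on $\R\times X$, and
$\partial_\theta K(\theta,v)=P_\lambda(T_\theta v)$.
\end{enumerate}

\begin{lemma}\label{lem:minimax}
Assume \textup{(P1)--(P3)} and \textup{(T)}. Let $\gamma:S^{k-1}\to X$ be
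odd and continuous, with $I_\lambda\circ\gamma<0$. Let $\Gamma$ be the set
of its odd continuous extensions $h:\overline B^k\to X$, and
\[
 c=\inf_{h\in\Gamma}\max_{\overline B^k}I_\lambda\circ h .
\]
Then $\rho^2/4\le c<\infty$, and there is a $\lambda$-solution $u$ with
$I_\lambda(u)=c$.
\end{lemma}

\begin{proof}
The homogeneous extension of $\gamma$ lies in $\Gamma$, so $c<\infty$. By
\eqref{eq:ball}, $\norm{\gamma}_V>\rho$ on $S^{k-1}$. Each $h\in\Gamma$
vanishes at $0$, and therefore meets the sphere $\norm u_V=\rho$. So
$c\ge\rho^2/4$.

Let $\delta>0$ with $2\delta^2<c$. We claim that some
$(\theta,v)\in\R\times X$ satisfies
\begin{equation}\label{eq:almost}
 |\theta|\le2\delta,\qquad|K(\theta,v)-c|\le2\delta^2,\qquad
 \norm{K'(\theta,v)}<8\delta .
\end{equation}
Otherwise Lemma~\ref{lem:deformation} applies with
$\sigma(\theta,v)=(\theta,-v)$, $A=\{0\}\times X$ and
$\varepsilon=\delta^2$. Take $h\in\Gamma$ with
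$I_\lambda\circ h\le c+\delta^2$, and write
$\eta(0,h(y))=(\Theta(y),w(y))$. Then $\Theta$ is even, $w$ is odd, and
$(\Theta,w)=(0,\gamma)$ on $S^{k-1}$. So $y\mapsto T_{\Theta(y)}w(y)$
belongs to $\Gamma$. On its image $I_\lambda\le c-\delta^2$, which is
impossible.

Let $(\theta_n,v_n)$ satisfy \eqref{eq:almost} with
$\delta=\delta_n\to0$, and put $u_n=T_{\theta_n}v_n$. Then
$I_\lambda(u_n)\to c$ and $P_\lambda(u_n)\to0$. For
$\varphi\in C_{c,\rad}^\infty$ we have $T_{-\theta_n}\varphi\to\varphi$ in
$X$, and hence
\[
 \pair{I_\lambda'(u_n)}\varphi
 =\pair{\partial_vK(\theta_n,v_n)}{T_{-\theta_n}\varphi}\to0 .
\]
Lemma~\ref{lem:compact} with $\lambda_n=\lambda$ gives the solution.
\end{proof}

For $g=f$ we take $X=E_V\cap L^p$ with the norm $\norm u_V+|u|_p$, and
$T_\theta u=\e^\theta u$. Here $|g_\lambda(t)|\le C(|t|^{p-1}+|t|^{q-1})$
and $X\hookrightarrow L^p\cap L^q$. So $J_\lambda\in C^1(X,\R)$, by the
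continuity of Nemytskii operators. Since
$P_\lambda(u)=\pair{J_\lambda'(u)}u$, condition (T) holds for every
$\lambda\in[0,1]$.

For every $L>0$ there is $C_L$ with $F(t)\ge Lt^2-C_L$ on $\R$. So, if
$\phi\in X$ vanishes outside $B_1$ and $t>0$, then
\begin{equation}\label{eq:ray}
 J_0(t\phi)\le J_1(t\phi)
 \le t^2\bigl(\tfrac12\norm\phi_V^2-L|\phi|_2^2\bigr)
 +t^p|\phi|_p^p+C_L|B_1|.
\end{equation}
Taking $L$ large, we see that $J_1(t\phi)\to-\infty$ as $t\to\infty$,
uniformly on compact sets of such functions $\phi\ne0$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Apply Lemma~\ref{lem:minimax} with $k=1$ and $\gamma(\pm1)=\pm e_0$. The
elements of $\Gamma$ are the odd extensions of paths from $0$ to $e_0$.
So for $0<\lambda\le1$ we get a $\lambda$-solution $u_\lambda$ with
$J_\lambda(u_\lambda)=c_\lambda\ge\rho^2/4$. Its energy is finite, so
$u_\lambda\in X$. By cut-off and mollification, $C_{c,\rad}^\infty$ is
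dense in $X$. Thus $u_\lambda$ is a critical point of $J_\lambda$ on $X$.

The level $c_\lambda$ is nondecreasing in $\lambda$, so it has a positive
limit as $\lambda\to0^+$. By (P3), Lemma~\ref{lem:compact} applies to the
sequence $u_{1/n}$ with $\lambda_n=1/n$. Its limit is the required $u_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:multiplicity}}\label{sec:multiplicity}

In this section $\lambda=0$. We use the Borsuk--Ulam theorem as in the
proof of the fountain theorem \cite{Willem}: if $\Omega$ is a bounded
symmetric open neighborhood of $0$ in $\R^k$, then any odd continuous map
$\partial\Omega\to\R^{k-1}$ vanishes somewhere.

\begin{lemma}\label{lem:levels}
Assume \textup{(P1)--(P3)}, and \textup{(T)} for $\lambda=0$. Suppose that
for each $k\ge1$ there is an odd continuous $\gamma_k:S^{k-1}\to X$ with
$I_0\circ\gamma_k\le-k$. Then there are $0$-solutions $u_j$ with
$0<I_0(u_1)<I_0(u_2)<\cdots$ and $I_0(u_j)\to\infty$.
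\end{lemma}

\begin{proof}
Let $d_k$ be the level that Lemma~\ref{lem:minimax} associates with
$\gamma_k$. Each $d_k$ is the energy of a $0$-solution, so it suffices to
show that $d_k\to\infty$. Choose odd continuous extensions $h_k$ of
$\gamma_k$ with $I_0\circ h_k\le d_k+1$. Let $e_1,e_2,\ldots$ be an
orthonormal basis of $E_V$.

Fix $R>0$. By Lemma~\ref{lem:fatou}(i), $\norm{\gamma_k}_V>R$ on $S^{k-1}$
for large $k$. We apply the Borsuk--Ulam theorem on
$\Omega=\{y:\norm{h_k(y)}_V<R\}$ to the first $k-1$ coordinates of $h_k$.
This gives a point $v_k$ in the image of $h_k$ with $\norm{v_k}_V=R$ and
$v_k\perp e_1,\ldots,e_{k-1}$. Then $v_k\weakto0$, and
Lemma~\ref{lem:fatou}(ii) yields
\[
 \liminf_{k\to\infty}(d_k+1)\ge\liminf_{k\to\infty}I_0(v_k)\ge R^2/2 .
\]
Since $R$ is arbitrary, $d_k\to\infty$.
\end{proof}

For $\omega\in S^{k-1}$ let
\begin{equation}\label{eq:phi}
 \phi_\omega(x)=\sum_{i=1}^k\omega_i(1-|x|^2)_+^{\,i+1}.
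\end{equation}
This radial $C^1$ function is linear in $\omega$. It vanishes outside
$B_1$ and is nonzero almost everywhere in $B_1$.

\begin{proof}[Proof of Theorem \ref{thm:multiplicity}]
Conditions (P1)--(P3) and (T) were checked in Section~\ref{sec:existence}.
By \eqref{eq:ray}, the map $\gamma_k(\omega)=t_k\phi_\omega$ satisfies
$J_0\circ\gamma_k\le-k$ if $t_k$ is large. Apply Lemma~\ref{lem:levels}.
\end{proof}

\section{General nonlinearities and dilations}\label{sec:general}

We now assume \eqref{V2}, \eqref{g1} and \eqref{g3}. Then $E_V$ is
$H^1_{\rad}$ with an equivalent norm. We take
\[
 P_\lambda(u)=\frac{N-2}2|\nabla u|_2^2+\frac12\int(NV+W)u^2
 -N\int G_\lambda(u).
\]

\begin{lemma}\label{lem:pohozaev}
These functionals satisfy \textup{(P1)--(P3)}.
\end{lemma}

\begin{proof}
As $V$ and $W$ are bounded, (P1) holds with $a=N-\frac52$, $Q=-(2N-1)G$
and $\beta=(2N-1)/p$. By the H\"older and Sobolev inequalities,
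\begin{equation}\label{eq:cancel}
 NI_\lambda(u)-P_\lambda(u)=|\nabla u|_2^2-\frac12\int Wu^2
 \ge\Bigl(S-\frac12|W_+|_{N/2}\Bigr)|u|_{2^*}^2 .
\end{equation}
In the situation of (P2), this bounds $|u|_{2^*}$. Then
Lemma~\ref{lem:fatou}(i), applied to $I_0\le I_\lambda$, bounds
$\norm u_V$.

For (P3), let $u(x)=U(|x|)$ be a $\lambda$-solution, and put
\[
 H=s^N\bigl(-\tfrac12|U'|^2+\tfrac12VU^2-G_\lambda(U)\bigr).
\]
From \eqref{eq:ode} and $sV'(s)=W$ we get
\[
 H'=s^{N-1}\bigl(\tfrac{N-2}2|U'|^2+\tfrac12(NV+W)U^2
 -NG_\lambda(U)\bigr).
\]
Both $H'$ and $H/s$ are integrable, since $u$ has finite energy. So
\eqref{eq:calculus} gives $P_\lambda(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We may suppose that $\lambda_n\le1$. By (P3), Lemma~\ref{lem:compact}
applies. Along a subsequence, $u_n$ tends to a $0$-solution $u$ in $H^1$
and almost everywhere, and $I_{\lambda_n}(u_n)\to I_0(u)$. Also
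$\liminf_nI_0(u_n)\ge I_0(u)$ by Lemma~\ref{lem:fatou}(ii). Hence
$\lambda_n|u_n|_p^p\to0$, and then $\int G(u_n)\to\int G(u)$. By
\eqref{eq:growth}, the functions $C|u_n|^{2^*}-G(u_n)$ are nonnegative.
They tend to $C|u|^{2^*}-G(u)$ almost everywhere and in integral, hence in
$L^1$ by Scheff\'e's lemma. Since $u_n\to u$ in $L^{2^*}$, it follows that
$G(u_n)\to G(u)$ in $L^1$.
\end{proof}

We are free to choose a very small working space. This is what removes
(g2). Let $C_0$ be the space of continuous functions that tend to zero at
infinity.

\begin{lemma}\label{lem:space}
Condition \textup{(T)} holds for $\lambda=0$ with
\[
 X=H^1_{\rad}\cap L^1\cap C_0,\qquad
 \norm u_X=\norm u_V+|u|_1+|u|_\infty,\qquad
 T_\theta u(x)=u(\e^{-\theta}x).
\]
\end{lemma}

\begin{proof}
On each of $H^1$, $L^1$ and $C_0$, the dilations are strongly continuous
and have locally bounded norms. So $(\theta,v)\mapsto T_\theta v$ is
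continuous. Since $g$ is uniformly continuous on bounded sets,
$v\mapsto g(v)$ is continuous from $X$ into $L^\infty$. Moreover,
\[
 \int|G(v+w)-G(v)-g(v)w|
 \le|w|_1\sup_{0\le t\le1}|g(v+tw)-g(v)|_\infty .
\]
Thus $v\mapsto\int G(v)$ is finite and $C^1$ on $X$. A change of variables
gives
\begin{equation}\label{eq:K}
 I_0(T_\theta v)=\frac{\e^{(N-2)\theta}}2|\nabla v|_2^2
 +\e^{N\theta}\int\Bigl(\frac12V(\e^\theta x)v^2-G(v)\Bigr).
\end{equation}
We have $\partial_\theta V(\e^\theta x)=W(\e^\theta x)$, and $V$, $W$ are
bounded and continuous. By dominated convergence, \eqref{eq:K} is $C^1$ in
$(\theta,v)$. Its $\theta$-derivative is $P_0(T_\theta v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\Psi(t)=G(t)-\frac12(\sup V)t^2$, so that $\Psi(\pm\xi)>0$ by
\eqref{g4}. Fix $k$, and put $w_{n,\omega}=\xi\tanh(n\phi_\omega)$ with
$\phi_\omega$ from \eqref{eq:phi}. The map $\omega\mapsto w_{n,\omega}$ is
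odd and continuous from $S^{k-1}$ into $X$. If $n\to\infty$ and
$\omega_n\to\omega$, then $|w_{n,\omega_n}|\to\xi$ almost everywhere in
$B_1$. By bounded convergence,
$\int\Psi(w_{n,\omega_n})\to\Psi(\xi)|B_1|>0$. As $S^{k-1}$ is compact, we
can therefore fix $n$ with $\min_\omega\int\Psi(w_{n,\omega})>0$. By
\eqref{eq:K},
\[
 I_0(T_\theta w_{n,\omega})
 \le\frac{\e^{(N-2)\theta}}2|\nabla w_{n,\omega}|_2^2
 -\e^{N\theta}\int\Psi(w_{n,\omega})\longrightarrow-\infty
 \qquad(\theta\to\infty),
\]
uniformly in $\omega$. So $\gamma_k(\omega)=T_\theta w_{n,\omega}$
satisfies $I_0\circ\gamma_k\le-k$ for large $\theta$.
Lemmas~\ref{lem:pohozaev}, \ref{lem:space} and~\ref{lem:levels} give the
solutions $u_j$, and Lemma~\ref{lem:nehari} gives $g(u_j)u_j\in L^1$.
\end{proof}

\end{document}
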